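# A single-letter formula for the secrecy capacity of the arbitrarily varying wiretap channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The secrecy capacity of the general arbitrarily varying wiretap channel (AVWC) has been known only as a multi-letter limit. We give a single-letter formula. The random-code secrecy capacity equals the least Csiszár–Körner secrecy capacity in a family of memoryless wiretap channels indexed by two state distributions. The receiver's channel is averaged over the first distribution. The eavesdropper's state is drawn from the second and revealed to her. Without common randomness the capacity is the same, unless the main channel is symmetrisable, in which case it is zero. The random-code formula holds for arbitrary state sets, extends to convex state constraints, and has an exponential strong converse. It is additive, which disproves a super-activation conjecture of Nötzel, Wiese and Boche.

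## 1. The problem and previous results

Logarithms are natural, $h$ is the binary entropy, and $\|P-P'\|$ is total variation distance (half the $\ell_1$ distance). We write $\mathcal P(S)$ for the finitely supported distributions on a set $S$.

### Model

An AVWC consists of channels $W_s:\mathcal X\to\mathcal Y$ to the receiver and $V_s:\mathcal X\to\mathcal Z$ to the eavesdropper, for $s\in S$. The three alphabets are finite. Under a state sequence $s^n$ the channels are $\prod_i W_{s_i}$ and $\prod_i V_{s_i}$. For $q\in\mathcal P(S)$ put $W_q=\sum_s q(s)W_s$, and define $V_q$ likewise. The outputs of $W_q$ and $V_s$ are denoted $Y_q$ and $Z_s$.

A state sequence is *admissible* if its type lies in a given set $\mathcal Q\subseteq\mathcal P(S)$. We treat two cases.

* **(A) No constraint.** $S$ is any nonempty set and $\mathcal Q=\mathcal P(S)$. This is the model of [1].
* **(B) Convex constraint.** $S$ is finite, and $\mathcal Q$ is closed and convex with nonempty interior in the simplex $\mathcal P(S)$.

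All suprema over $s^n$ are over admissible sequences.

A *code* with $J$ messages has a stochastic encoder and a deterministic decoder. Let $M$ be the uniform message. Under $s^n$, let $e_m(s^n)$ be the error probability of message $m$, and let $e(s^n)$ be its average over $m$. We use three measures of leakage:

$$
\ell(s^n)=I(M;Z^n),\qquad
\delta(s^n)=\|P_{MZ^n}-P_M\times P_{Z^n}\|,\qquad
\sigma(s^n)=\max_{m,m'}\|P_{Z^n|m}-P_{Z^n|m'}\|.
$$

A *random code* is a code drawn from a finite family, independently of the message and the state sequence. The sender, receiver and eavesdropper all learn which code was drawn. With expectations taken over this draw, set

$$
\bar e=\sup_{s^n}\mathbb E\,e(s^n),\qquad
\bar\ell=\sup_{s^n}\mathbb E\,\ell(s^n),\qquad
\bar\delta=\sup_{s^n}\mathbb E\,\delta(s^n).
$$

As in [1], $C_{\rm ran}$ is the supremum of $\liminf\frac1n\log J$ over sequences of random codes with $\bar e\to0$ and $\bar\ell\to0$. The capacity $C_{\rm det}$ is defined in the same way using single codes.

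Let $\mathcal W$ be the closed convex hull of $\{W_s\}$. The main channel is *symmetrisable* if there are channels $W^{(x)}\in\mathcal W$, $x\in\mathcal X$, such that

$$
W^{(x')}(y|x)=W^{(x)}(y|x')\quad\text{for all }x,x',y. \tag{1}
$$

For finite $S$ this is the usual definition.

For a single pair of channels $(W,V)$, the secrecy capacity is, by Csiszár and Körner [9],

$$
C_{\rm WT}(W,V)=\max_{U\to X\to(Y,Z)}\,[I(U;Y)-I(U;Z)].
$$

The maximum over all finite-valued $U$ is attained with $|\mathcal U|\le|\mathcal X|$ [10, Theorem 22.1].

### Previous results

Bjelaković, Boche and Sommerfeld [1], following work on weak secrecy in [2], showed that $C_{\rm det}=C_{\rm ran}$ if the main channel is not symmetrisable, and that $C_{\rm det}=0$ otherwise. They proved $C_{\rm det}\le\min_q C_{\rm WT}(W_q,V_q)$. Their capacity theorem is a multi-letter formula. It assumes a *best channel to the eavesdropper*, meaning a $V_{q^*}$ of which every $V_q$ is a degraded version.

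Wiese, Nötzel and Boche [3] removed this assumption. For finite $S$ without constraints they proved

$$
C_{\rm ran}=\lim_{k\to\infty}R_k,\qquad
R_k=\frac1k\sup_{P_{UX^k}}\Big[\min_{q}I(U;Y_q^k)-\max_{s^k}I(U;Z^k_{s^k})\Big]. \tag{2}
$$

They left open whether a computable single-letter formula exists, and how well $R_k$ approximates the limit. A multi-letter formula under constraints is given in [8]. Nötzel, Wiese and Boche [4, Conjecture 1] conjectured that two AVWCs with $C_{\rm ran}=0$ can have a product with $C_{\rm ran}>0$.

Goldfeld, Cuff and Permuter [5] found a single-letter formula when the state sequences are confined to one typical set. For convex constraints they proved a lower bound, which is $R_1$ in the unconstrained case. They also proved a max–inf upper bound. He and Luo [6] determined the capacity under a less-noisy hypothesis.

In May 2026, Boche, Cai, Chen and Geitz [7] showed that (2) remains the capacity under maximal error and semantic security. They record that the single-letter capacity is still unknown.

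## 2. Results

For $r\in\mathcal P(S)$, let $\widehat V_r(s,z|x)=r(s)V_s(z|x)$. This channel draws a state from $r$ and reveals it along with the output. Define

$$
\boxed{\;F=\inf_{q,r\in\mathcal Q}C_{\rm WT}(W_q,\widehat V_r)
=\inf_{q,r\in\mathcal Q}\;\max_{P_{UX}}\Big[I(U;Y_q)-\sum_s r(s)\,I(U;Z_s)\Big]\;} \tag{3}
$$

where $|\mathcal U|\le|\mathcal X|$.

**Theorem 1 (capacity).** In cases (A) and (B):

**(a)** $C_{\rm ran}=F$.

**(b)** If the main channel is not symmetrisable, then $C_{\rm det}=F$. In case (A), $C_{\rm det}=0$ otherwise.

**(c)** With $T$ and $U$ finite-valued, and with outputs depending on $(T,U)$ only through $X$,

$$
F=\sup_{P_{TUX}}\Big[\inf_{q\in\mathcal Q}I(U;Y_q|T)-\sup_{r\in\mathcal Q}\sum_s r(s)\,I(U;Z_s|T)\Big]. \tag{4}
$$

If $S$ is finite, all extrema in (3) and (4) are attained, and one may take $|\mathcal T|\le2|S|-1$ and $|\mathcal U|\le|\mathcal X|$.

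The same threshold holds under much stronger and much weaker requirements.

**Theorem 2 (sharp threshold).** In cases (A) and (B):

**(a)** Let $0<R<F$. There is $c>0$ and, for all large $n$, a random code with $J\ge e^{nR}$, uniform on at most $n^3$ codes, such that

$$
\sup_{s^n}\max_m\mathbb E\,e_m(s^n)\to0,
\qquad\text{and}\qquad
\sup_{s^n}\sigma(s^n)\le e^{-cn}\ \text{ for every code in the family.} \tag{5}
$$

If the main channel is not symmetrisable, a single code suffices.

**(b)** If a sequence of random codes has $\bar e\to0$ and $\bar\ell/n\to0$, then $\limsup\frac1n\log J\le F$.

**(c)** Let $R>F$. There is $c>0$ such that, for all large $n$, every random code with $J\ge e^{nR}$ satisfies $\bar e+\bar\delta\ge1-e^{-cn}$.

Condition (5) gives semantic security. Indeed, if $\sigma\le\frac12$, an optimal coupling and Fano's inequality give, for every message distribution,

$$
I(M;Z^n)\le\sigma n\log|\mathcal Z|+h(\sigma). \tag{6}
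$$

**Corollary 3.** In case (A):

1. $C_{\rm ran}$ is additive under products of AVWCs. In particular, Conjecture 1 of [4] is false.
2. For a product of two AVWCs with values $F_1$ and $F_2$, we have $C_{\rm det}=0$ if both main channels are symmetrisable, and $C_{\rm det}=F_1+F_2$ otherwise.
3. For finite $S$, $C_{\rm ran}=0$ if and only if $\widehat V_r$ is less noisy than $W_q$ for some $q,r$.
4. For finite $S$, $C_{\rm ran}$ is computable to any prescribed accuracy, and for all $k$,
$$0\le C_{\rm ran}-R_k\le\frac{\log(2|S|-1)}k.$$
5. If $V_{q^*}$ is a best channel to the eavesdropper, as assumed in [1], then $F=\inf_qC_{\rm WT}(W_q,V_{q^*})$.

Section 8 gives a binary-input, two-state channel with $R_1=0<C_{\rm det}$. So the earlier single-letter lower bound is not the capacity.

**Idea of the proof.** Reliability and secrecy must each hold for all state sequences. They can therefore be tested against two different i.i.d. state laws, which gives $C_{\rm ran}\le F$. The bracket in (3) is convex in $(q,r)$, so the sender has a mixed strategy $T$ that is good against all pairs $(q,r)$ at once. A fixed time-sharing schedule does not implement this strategy, because the state sequence can be matched to the schedule. Instead we draw $T$ at random, hold it constant for $k$ letters, and make it part of the codeword. This costs at most $H(T)/k$ in rate.

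The coding and converse tools (Lemmas 5–7) are versions of known results, credited where they appear. We prove them in the generality needed.

## 3. The minimax identity

The following lemma is standard.

**Lemma 4.** Let $g_1,\dots,g_K$ be real convex functions on a nonempty convex set $\Omega$, with $\max_jg_j\ge c$ on $\Omega$. Then some probability vector $\lambda$ satisfies $\sum_j\lambda_jg_j\ge c$ on $\Omega$.

*Proof.* The set $\{v\in\mathbb R^K:\exists\,\omega\in\Omega\ \forall j,\ v_j\ge g_j(\omega)\}$ is convex. It is disjoint from the open convex set $\{v:v_j<c\ \forall j\}$. Separate the two by a nonzero functional $\lambda$ that is larger on the first. The second set is unbounded below in every coordinate, so $\lambda\ge0$. Normalising $\lambda$ gives the claim. ∎

**Proof of Theorem 1(c).** For $\pi=P_{UX}$, let $f(\pi;q,r)$ be the bracket in (3). Mutual information is convex in the channel, and the second term is linear in $r$. Hence $f$ is jointly convex in $(q,r)$. The bracket in (4) equals

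$$
\inf_{q,r\in\mathcal Q}\ \sum_tP_T(t)\,f(P_{UX|T=t};q,r), \tag{7}
$$

which is at most $F$.

For the reverse inequality, take $|\mathcal U|=|\mathcal X|$, let $\Pi=\mathcal P(\mathcal U\times\mathcal X)$, and fix $\eta>0$. The mutual information between $U$ and a channel output is uniformly continuous on the compact set of pairs ($\pi$, channel). So the functions $f(\cdot\,;q,r)$ are uniformly equicontinuous on $\Pi$. A sufficiently fine finite net $\pi_1,\dots,\pi_K$ therefore satisfies

$$
\max_jf(\pi_j;q,r)\ge F-\eta\quad\text{for all }q,r\in\mathcal Q. \tag{8}
$$

Apply Lemma 4, and set $P_T=\lambda$ and $P_{UX|T=j}=\pi_j$. Then (7) is at least $F-\eta$. This proves (4).

For finite $S$ we bound $K$ by the argument for convex games in [11]. The sets

$$
\{(q,r)\in\mathcal Q^2:f(\pi;q,r)\le F-\eta\},\qquad\pi\in\Pi,
$$

are compact and convex, and they lie in an affine space of dimension $2|S|-2$. By the definition of $F$ they have empty intersection. By Helly's theorem, some $2|S|-1$ of them have empty intersection. Thus (8) holds with $K=2|S|-1$ for every $\eta$.

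Finally, $f$ is continuous on the compact set $\Pi\times\mathcal Q^2$, and (7) is continuous in $(\lambda,\pi_1,\dots,\pi_K)$. So all extrema are attained. ∎

## 4. Achievability

### 4.1 A basic coding lemma

For finite $S$ the next lemma is essentially the lower bound of [5]. The proof combines threshold decoding, soft covering [12], double-exponential concentration as in [3, 5], and Ahlswede's random code reduction [13].

**Lemma 5.** Consider an AVWC with finite input alphabet $\mathcal U$, any state set $S$, and any nonempty convex $\mathcal Q\subseteq\mathcal P(S)$. For $p\in\mathcal P(\mathcal U)$, put

$$
a=\inf_{q\in\mathcal Q}I(p,W_q),\qquad b=\sup_{r\in\mathcal Q}\sum_sr(s)I(p,V_s).
$$

If $0<R<a-b$, there are $c>0$ and, for all large $n$, random codes with $J=\lceil e^{nR}\rceil$, uniform on $n^3$ codes, that satisfy (5).

*Proof.* Delete the letters with $p(u)=0$. Fix $0<\eta<1$ with $R+5\eta\le a-b$, and put $L=\lceil e^{n(b+2\eta)}\rceil$.

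*Step 1: a decoding metric.* The set

$$
\mathcal D=\Big\{d:\mathcal U\times\mathcal Y\to\mathbb R\ :\ \sum_up(u)e^{d(u,y)}\le1\text{ for all }y\Big\}
$$

is convex. Write $\langle d,W\rangle=\sum_{u,y}p(u)W(y|u)d(u,y)$. Let $\mathcal W_{\mathcal Q}$ be the closure of $\{W_q:q\in\mathcal Q\}$, which is compact and convex. For $W\in\mathcal W_{\mathcal Q}$ define

$$
d_W(u,y)=\log\Big(e^{-\eta/2}\frac{W(y|u)}{pW(y)}+1-e^{-\eta/2}\Big),
$$

with $d_W(u,y)=0$ if $pW(y)=0$. Then $d_W\in\mathcal D$ and $\langle d_W,W\rangle\ge I(p,W)-\eta/2>a-\eta$.

Finitely many of the open sets $\{W':\langle d_W,W'\rangle>a-\eta\}$ cover $\mathcal W_{\mathcal Q}$. By Lemma 4 there is a single $d\in\mathcal D$ with

$$
\langle d,W_q\rangle\ge a-\eta\quad\text{for all }q\in\mathcal Q.
$$

*Step 2: error.* Draw independent codewords $U^n(m,l)\sim p^n$ for $m\le J$ and $l\le L$. To send $m$, the encoder picks $l$ uniformly and transmits $U^n(m,l)$. The decoder looks for a unique pair $(m,l)$ whose score $\sum_id(U_i(m,l),Y_i)$ exceeds $n(a-2\eta)$. It outputs that $m$, or message 1 if there is no unique pair.

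Fix $m$ and a sequence $s^n$ of type $q\in\mathcal Q$, and average over the codebook. The score of the transmitted word is a sum of independent bounded variables with mean $n\langle d,W_q\rangle\ge n(a-\eta)$. By Hoeffding's inequality, it fails the test with probability at most $e^{-c_1n}$, where $c_1>0$ depends only on $d$ and $\eta$.

Any other word is independent of $Y^n$. Since $d\in\mathcal D$, Markov's inequality shows that it passes the test with probability at most $e^{-n(a-2\eta)}$. Hence

$$
\mathbb E\,e_m(s^n)\le e^{-c_1n}+JLe^{-n(a-2\eta)}\le e^{-c_1n}+4e^{-n\eta}. \tag{9}
$$

*Step 3: secrecy.* Fix $m$ and an admissible $s^n$. Put $V^n=\prod_iV_{s_i}$, $P_0=\prod_ipV_{s_i}$, and

$$
\Delta=\Big\|\frac1L\sum_lV^n(\cdot\,|U^n(m,l))-P_0\Big\|.
$$

On the support of $P_0$ let $G(u^n,z^n)=V^n(z^n|u^n)/P_0(z^n)$. Let $A=e^{n(b+\eta)}$.

We first bound $\Pr(G>A)$ under the joint law $p^nV^n$. Under this law, $\log G$ is a sum of independent variables

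$$
\iota_i=\log\frac{V_{s_i}(Z_i|U_i)}{pV_{s_i}(Z_i)},
$$

whose means sum to at most $nb$. We have $e^{\iota_i}\le1/\min_up(u)$ and $\mathbb Ee^{-\iota_i}\le1$. Thus $\mathbb Ee^{|\iota_i|}\le B:=1+1/\min_up(u)$.

For $0\le\lambda\le1$, the exponential series gives $e^{\lambda x}\le1+\lambda x+\lambda^2e^{|x|}$. So $\mathbb Ee^{\lambda\iota_i}\le\exp(\lambda\mathbb E\iota_i+\lambda^2B)$. The Chernoff bound with $\lambda=\eta/(2B)$ yields

$$
\Pr(G>A)\le e^{-n\eta^2/(4B)}.
$$

Next, write

$$
2\Delta=\sum_{z^n}P_0(z^n)\Big|\frac1L\sum_lG(U^n(m,l),z^n)-1\Big|,
$$

and split $G=G'+G''$ with $G'=G\mathbf 1\{G\le A\}$. For fixed $z^n$ and $U^n\sim p^n$, we have $\mathbb EG=1$ and $\operatorname{Var}G'\le A$. So the sample mean of $G'$ has expected absolute deviation at most $\sqrt{A/L}$. The sample mean of $G''$ has expected absolute deviation at most $2\mathbb EG''$, and the $P_0$-average of $\mathbb EG''$ is $\Pr(G>A)$. Therefore

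$$
\mathbb E\Delta\le\tfrac12e^{-n\eta/2}+e^{-n\eta^2/(4B)}.
$$

Changing one codeword changes $\Delta$ by at most $1/L$. McDiarmid's inequality gives

$$
\Pr(\Delta>\mathbb E\Delta+L^{-1/4})\le\exp(-2\sqrt L)\le\exp(-2e^{n\eta}). \tag{10}
$$

*Step 4: all state sequences at once.* Call two admissible sequences equivalent if, at every position, their matrices $W_{s_i}$ and $V_{s_i}$ agree after rounding entries down to multiples of $2^{-n}$. There are $e^{O(n^2)}$ classes. For any input word, equivalent sequences give output laws at distance $O(n2^{-n})$. Choose one representative of each class.

Draw $n^3$ independent codebooks. Fix a representative and a message. By Hoeffding's inequality, the average of the $n^3$ error probabilities exceeds the bound (9) by more than $n^{-1/4}$ with probability at most $\exp(-2n^{5/2})$.

Take a union bound over these events and the events in (10), for all representatives, messages and codebooks. There are $e^{O(n^2)}$ events, so for large $n$ some choice of codebooks avoids them all. For this choice, the triangle inequality through $P_0$ bounds $\sigma$. Thus (5) holds for the representatives, and hence for all admissible sequences. ∎

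### 4.2 Implementing the mixed strategy

Fix $P_{TUX}$ and a convex set $\mathcal Q'\subseteq\mathcal P(S)$. Put

$$
a=\inf_{q\in\mathcal Q'}I(U;Y_q|T),\qquad b=\sup_{r\in\mathcal Q'}\sum_sr(s)I(U;Z_s|T).
$$

For $k\ge1$, define a *block AVWC* with input alphabet $\mathcal T\times\mathcal U^k$ and state set $S^k$. On input $(t,u^k)$, the sender draws $X_i\sim P_{X|TU}(\cdot|t,u_i)$ independently and transmits $X^k$. Any code for the block AVWC is thus a code for the original AVWC.

As block input take $\bar U=(T,U^k)$, with law

$$
P_T(t)\prod_{i=1}^kP_{U|T}(u_i|t).
$$

For $\rho\in\mathcal P(S^k)$, let $\rho_i$ be its $i$th marginal and let $\bar\rho=\frac1k\sum_i\rho_i$. The set $\mathcal Q'_k=\{\rho:\bar\rho\in\mathcal Q'\}$ is convex. A sequence in $S^{kN}$ has type in $\mathcal Q'$ exactly when, read as $N$ block states, it has type in $\mathcal Q'_k$.

*The receiver.* Let the block state have law $\rho\in\mathcal Q'_k$, independently of the input. The $U_i$ are independent given $T$, and mutual information is convex in the channel. Hence

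$$
\begin{aligned}
I(\bar U;Y^k)&\ge I(U^k;Y^k|T)\ge\sum_iI(U_i;Y_i|T)\\
&=\sum_iI(U;Y_{\rho_i}|T)\ge kI(U;Y_{\bar\rho}|T)\ge ka.
\end{aligned} \tag{11}
$$

*The eavesdropper.* Under a fixed block state $s^k$, the pairs $(U_i,Z_i)$ are independent given $T$. Hence

$$
I(\bar U;Z^k_{s^k})=I(T;Z^k_{s^k})+I(U^k;Z^k_{s^k}|T)\le H(T)+\sum_iI(U;Z_{s_i}|T). \tag{12}
$$

The average of (12) under any $\rho\in\mathcal Q'_k$ is at most $H(T)+kb$.

Now apply Lemma 5 to the block AVWC. For all large $N$ it gives random codes of length $kN$, uniform on $N^3$ codes, that satisfy (5) for state types in $\mathcal Q'$. Their rate per letter can be any positive number below

$$
a-b-\frac{H(T)}k. \tag{13}
$$

**Proof of Theorem 2(a) for random codes.** Fix $R<R'<F$. By Theorem 1(c), choose $P_{TUX}$ whose bracket in (4) exceeds $R'$.

In case (A), put $\mathcal Q'=\mathcal Q$. In case (B), let $\mathcal Q'$ be a closed convex neighbourhood of $\mathcal Q$ in $\mathcal P(S)$, small enough that $a-b>R'$. Such a neighbourhood exists by uniform continuity. Choose $k$ so that (13) exceeds $R'$.

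For a general length $n$, use the rate-$R'$ code of length $k\lfloor n/k\rfloor$ and pad it with a fixed letter. For large $n$, deleting $o(n)$ positions from an admissible sequence leaves a sequence with type in $\mathcal Q'$. So (5) holds, and $J\ge e^{nR}$. ∎

## 5. Converse

The next lemma is the single-letterisation step of Csiszár and Körner [9].

**Lemma 6.** $C_{\rm WT}(W_1\otimes W_2,V_1\otimes V_2)\le C_{\rm WT}(W_1,V_1)+C_{\rm WT}(W_2,V_2)$.

*Proof.* Take the four outputs to be conditionally independent given the inputs. Adding and subtracting $I(U;Y_1Z_2)$ gives

$$
\begin{aligned}
I(U;Y_1Y_2)-I(U;Z_1Z_2)={}&[I(U;Y_1|Z_2)-I(U;Z_1|Z_2)]\\
&+[I(U;Y_2|Y_1)-I(U;Z_2|Y_1)].
\end{aligned}
$$

Conditionally on any value of $Z_2$, the chain $U\to X_1\to(Y_1,Z_1)$ holds with channels $W_1,V_1$. So the first bracket is at most $C_{\rm WT}(W_1,V_1)$. The second bracket is bounded in the same way. ∎

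The strong converse for a memoryless wiretap channel was proved by Tyagi and Watanabe [14] by a change of measure; see also Graves and Wong [15]. We obtain a quantitative form by combining a change of measure with Marton's inequality [16]. That inequality states that if $P$ is a product law on $n$ coordinates, then any $\tilde P$ can be coupled with $P$ so that the expected fraction of unequal coordinates is at most $\sqrt{D(\tilde P\|P)/(2n)}$.

**Lemma 7.** Consider a length-$n$ code with $J$ messages for a memoryless pair $(W,V)$ with finite output alphabets $\mathcal Y,\mathcal Z$. Suppose $e+\delta\le1-\tau$ with $\tau>0$. Put $\kappa=\log(2/\tau)$ and $\theta=\sqrt{\kappa/(2n)}$. If $\theta\le\frac12$, then

$$
\log J\le nC_{\rm WT}(W,V)+2\kappa+n\big(2h(\theta)+\theta\log(|\mathcal Y||\mathcal Z|)\big).
$$

*Proof.* Let $P$ be the law of $(M,X^n,Y^n,Z^n)$, with the two outputs conditionally independent given $X^n$. Define

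$$
\mathcal B=\{(m,z^n):P(m|z^n)>e^\kappa/J\}.
$$

For each $z^n$, at most $Je^{-\kappa}$ messages satisfy this inequality. So $(P_M\times P_{Z^n})(\mathcal B)\le\tau/2$, and hence $P(\mathcal B)\le\delta+\tau/2$.

Let $\mathcal A$ be the event that decoding is correct and $(M,Z^n)\notin\mathcal B$. Then $P(\mathcal A)\ge\tau/2$. The law $\tilde P=P(\cdot|\mathcal A)$ therefore satisfies $D(\tilde P\|P)\le\kappa$. We mark variables with law $\tilde P$ by tildes.

Decoding is always correct under $\tilde P$, so $H(\tilde M|\tilde Y^n)=0$. By the definition of $\mathcal B$ and the chain rule for divergence,

$$
H(\tilde M|\tilde Z^n)
=\mathbb E\big[-\log P(\tilde M|\tilde Z^n)\big]-D(\tilde P_{M|Z^n}\|P_{M|Z^n}\,|\,\tilde P_{Z^n})
\ge\log J-2\kappa.
$$

Let $(Y'^n,Z'^n)$ be the outputs of the true memoryless channels on input $\tilde X^n$. Given $(\tilde M,\tilde X^n)$, their law is a product law. By the chain rule, the conditional law of $(\tilde Y^n,\tilde Z^n)$ has average divergence at most $\kappa$ from it.

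Apply Marton's inequality for each value of $(\tilde M,\tilde X^n)$, and then Jensen's inequality. This couples the two pairs of outputs so that the expected fraction of unequal coordinates is at most $\theta$. Fano's inequality in each coordinate and the concavity of $h$ give

$$
H(\tilde Y^n|Y'^n)\le n\big(h(\theta)+\theta\log|\mathcal Y|\big),\qquad
H(Z'^n|\tilde Z^n)\le n\big(h(\theta)+\theta\log|\mathcal Z|\big).
$$

Finally, by Lemma 6 with $U=\tilde M$,

$$
\begin{aligned}
nC_{\rm WT}(W,V)&\ge H(\tilde M|Z'^n)-H(\tilde M|Y'^n)\\
&\ge H(\tilde M|\tilde Z^n)-H(Z'^n|\tilde Z^n)-H(\tilde M|\tilde Y^n)-H(\tilde Y^n|Y'^n).
\end{aligned}
$$

Substituting the four bounds proves the lemma. ∎

**Proof of Theorem 2(b) and (c).** Fix $R>F$. Choose $q,r\in\mathcal Q$ with $C:=C_{\rm WT}(W_q,\widehat V_r)<R$. In case (B), choose them in the interior of $\mathcal Q$. This is possible because the interior is dense in $\mathcal Q$ and $C$ is continuous in $(q,r)$.

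Let $\beta_n$ be the larger of the probabilities that an i.i.d. $q$ sequence or an i.i.d. $r$ sequence is inadmissible. It is zero in case (A). In case (B) it is exponentially small, by Hoeffding's inequality.

Take any code $\gamma$ in the family and use it on the memoryless pair $(W_q,\widehat V_r)$. The eavesdropper's alphabet $\operatorname{supp}(r)\times\mathcal Z$ is finite. The revealed states are independent of $M$, so the error and leakages on this pair are

$$
e_\gamma^*=\mathbb E_{S^n\sim q^n}\,e_\gamma(S^n),\qquad
\ell_\gamma^*=\mathbb E_{S^n\sim r^n}\,\ell_\gamma(S^n),\qquad
\delta_\gamma^*=\mathbb E_{S^n\sim r^n}\,\delta_\gamma(S^n).
$$

Their averages over $\gamma$ are at most $\bar e+\beta_n$, $\ \bar\ell+\beta_nn\log|\mathcal Z|$, and $\bar\delta+\beta_n$, respectively.

For (b), Fano's inequality and Lemma 6 give

$$
(1-e_\gamma^*)\log J-\log2-\ell_\gamma^*\le nC.
$$

Averaging over $\gamma$ yields $\limsup\frac1n\log J\le C<R$. Now let $R\downarrow F$.

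For (c), take $\tau=e^{-c_0n}$ in Lemma 7. Then $\kappa/n\to c_0$ and $\theta\to\sqrt{c_0/2}$. If $c_0>0$ is small enough, the conclusion of the lemma contradicts $J\ge e^{nR}$ for all large $n$. So $e_\gamma^*+\delta_\gamma^*>1-e^{-c_0n}$ for every $\gamma$. Averaging gives

$$
\bar e+\bar\delta\ge1-e^{-c_0n}-2\beta_n,
$$

which proves (c). ∎

Together with Section 4 and (6), this proves Theorem 1(a).

## 6. Codes without common randomness

We now prove Theorem 1(b) and the last sentence of Theorem 2(a). We follow Ahlswede's elimination technique [13], as in [1].

We use the following theorem of Csiszár and Narayan [17]: a non-symmetrisable arbitrarily varying channel with finitely many states has positive deterministic-code capacity under the average error criterion.

**The non-symmetrisable case.** By compactness, some closed neighbourhood $\mathcal W'$ of $\mathcal W$, in the max norm on channels, contains no solution of (1). This neighbourhood is convex.

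Cover $\mathcal W$ by finitely many small cubes centred in $\mathcal W$, and intersect each cube with the polytope of channels. The vertices of the resulting polytopes form a finite family whose convex hull lies between $\mathcal W$ and $\mathcal W'$. This family is not symmetrisable, so it has positive capacity. Average error is affine in the channel used at each position, so codes for this family also work for $\{W_s\}$.

We thus have codes of length $\nu=\lceil\sqrt n\rceil$ with $e^{\Omega(\nu)}$ messages and vanishing average error under every state sequence. We use one of them as a prefix.

Take the random code of Section 4.2 with rate $R'$ and length $k\lfloor(n-\nu)/k\rfloor$. It is uniform on $K\le n^3$ codes. Discard fewer than $K$ prefix messages so that their number is divisible by $K$. For large $n$ this at most doubles the average error of the prefix.

The sender privately chooses a uniform prefix message $j$ and transmits it. It then sends $m$ using code number $j\bmod K$, and pads to length $n$. The receiver decodes $j$ and then $m$.

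For every $m$ and every admissible $s^n$, the error is at most the prefix error plus the error of $m$ averaged over the $K$ codes. Both tend to zero uniformly. Given $j$, the eavesdropper's prefix output is independent of $m$ and of her remaining output. By convexity of total variation, the exponential bound on $\sigma$ is preserved.

So a single code satisfies (5), and $C_{\rm det}\ge F$. Also $C_{\rm det}\le C_{\rm ran}=F$.

**The symmetrisable case in (A).** This is the standard argument; see [17]. For a code with encoder $E$ and $J\ge2$, put

$$
P_{m,m'}(y^n)=\sum_{x^n,x'^n}E(x^n|m)E(x'^n|m')\prod_iW^{(x'_i)}(y_i|x_i).
$$

By (1), $P_{m,m'}=P_{m',m}$. So for $m\ne m'$, the decoder output $\hat M$ satisfies

$$
P_{m,m'}(\hat M\ne m)+P_{m',m}(\hat M\ne m')\ge1.
$$

Averaging over $m$ and $m'$ shows that some sequence of channels from $\mathcal W$ causes average error at least $(J-1)/(2J)\ge\frac14$. The error is continuous, and affine in each channel, so $\sup_{s^n}e(s^n)\ge\frac14$. Hence $C_{\rm det}=0$.

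This completes the proofs of Theorems 1 and 2. ∎

## 7. Proof of Corollary 3

**1.** The product AVWC has state set $S_1\times S_2$ and channels $W_{s_1}\otimes W_{s_2}$ and $V_{s_1}\otimes V_{s_2}$. Using independent random codes on the two factors gives $C_{\rm ran}\ge F_1+F_2$.

Conversely, restrict (3) to $q=q_1\times q_2$ and $r=r_1\times r_2$. Then $W_q=W_{q_1}\otimes W_{q_2}$ and $\widehat V_r=\widehat V_{r_1}\otimes\widehat V_{r_2}$. Lemma 6 gives $C_{\rm ran}\le F_1+F_2$.

**2.** The tensor product of two solutions of (1) solves (1) for the product channel. Conversely, a solution for the product gives one for either factor: fix the other input letter and sum out the other output. So the product is symmetrisable exactly when both factors are. Now apply Theorem 1(b) and part 1.

**3.** The infimum in (3) is attained. The equation $C_{\rm WT}(W_q,\widehat V_r)=0$ says that, for every $P_{UX}$, the output of $\widehat V_r$ carries at least as much information about $U$ as the output of $W_q$. This is the definition of "less noisy".

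**4.** Formula (3) is a min–max over simplices of fixed dimension. Its objective is built from entropies, so it has an explicit modulus of continuity. A finite grid search therefore computes $F$ to any prescribed accuracy.

For any $q,r$, the bracket in (2) is at most

$$
I(U;Y_q^k)-\sum_{s^k}r^k(s^k)I(U;Z^k_{s^k}).
$$

By Lemma 6 this is at most $kC_{\rm WT}(W_q,\widehat V_r)$. Hence $R_k\le F$.

Now take an optimal $P_{TUX}$ in (4) with $|\mathcal T|\le2|S|-1$, and use $\bar U=(T,U^k)$ in (2). Inequalities (11) and (12) give $R_k\ge F-H(T)/k\ge F-\log(2|S|-1)/k$.

**5.** For every $P_{UX}$ and every $r$, data processing and convexity give

$$
\sum_sr(s)I(U;Z_s)\le I(U;Z_{q^*})\le\sum_sq^*(s)I(U;Z_s),
$$

where $Z_{q^*}$ is the output of $V_{q^*}$. So $r=q^*$ is optimal in (3), and the subtracted term then equals $I(U;Z_{q^*})$. ∎

## 8. Two examples

Both examples have two states, binary input and no constraint.

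### The variable $T$ is necessary

**Proposition 8.** There is an AVWC with $|\mathcal X|=|S|=2$ and $R_1=0<C_{\rm det}$.

*Proof.* Let $\mathcal X=S=\mathcal Z=\{0,1\}$ and $\alpha=5/6$. In both states, the main channel is the erasure channel with erasure probability $\frac12$. It is not symmetrisable. In state $s$, the eavesdropper receives 1 with probability $\alpha$ if $x=s$, and always receives 0 if $x\ne s$.

*The capacity is positive.* Let $T$ be a uniform bit, let $X=T$ with probability $p$ given either value of $T$, and let $U=X$. As $p\to0$,

$$
I(X;Y|T)=\tfrac12h(p)=\tfrac12p\log(1/p)+O(p).
$$

For either state $s$,

$$
\begin{aligned}
I(X;Z_s|T)&=\tfrac12\big[h(\alpha p)-ph(\alpha)\big]+\tfrac12\big[h(\alpha(1-p))-(1-p)h(\alpha)\big]\\
&=\tfrac5{12}p\log(1/p)+O(p).
\end{aligned}
$$

The difference is positive for small $p$. By Theorem 1, $C_{\rm det}=F>0$.

*The bound $R_1$ is zero.* Take any $P_{UX}$ and put $p=\Pr(X=1)$. By symmetry assume $p\le\frac12$. The case $p=0$ is trivial, so let $p>0$. With $d_2$ denoting binary divergence, define

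$$
\varphi(t)=d_2(\alpha t\|\alpha p)-\tfrac12d_2(t\|p).
$$

Then

$$
I(U;Z_1)-I(U;Y)=\mathbb E\,\varphi\big(\Pr(X=1|U)\big).
$$

It suffices to show that $\varphi\ge0$ on $[0,1]$. We have $\varphi(p)=\varphi'(p)=0$ and

$$
\varphi''(t)=\frac{4-5t}{2t(1-t)(6-5t)}.
$$

So $\varphi$ is convex, and hence nonnegative, on $[0,\frac45]$. It is concave on $[\frac45,1]$, so it remains only to check $t=1$:

$$
\varphi(1)=\int_p^1(1-t)\varphi''(t)\,dt\ge\int_{1/2}^1\frac{4-5t}{2t(6-5t)}\,dt=\frac16\log\frac87>0.
$$

Thus $I(U;Y)\le\max_sI(U;Z_s)$ for every $P_{UX}$, and $R_1=0$. ∎

### Two state distributions are necessary

Let $W_1,W_2$ be binary erasure channels with erasure probabilities $0$ and $\frac12$. Let $V_1,V_2$ have erasure probabilities $\frac12$ and $1$. Since $W_2=V_1$, formula (3) gives $F=0$.

If we impose $q=r$, a uniform $U=X$ makes the bracket in (3) equal to $\frac12\log2$ for every $q$. The same input shows that the upper bound $\min_qC_{\rm WT}(W_q,V_q)$ of [1] is at least $\frac12\log2$. So that bound is not tight, and $q$ and $r$ in (3) must be allowed to differ.

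## 9. Scope

The proof uses the convexity of $\mathcal Q$, so it does not determine the capacity of the compound wiretap channel. We also do not determine $C_{\rm det}$ under a state constraint when the main channel is symmetrisable. As in [1, 3, 7], the state sequence is not allowed to adapt to channel outputs.
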